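\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Red}{\operatorname{Red}}

\begin{document}

\title[Reducible operators are nowhere dense]{A short proof that reducible operators are nowhere dense in non-$\Gamma$ type ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Shi showed that Halmos' eighth problem has a negative answer in every type ${\rm II}_1$ factor without property $\Gamma$: the reducible operators form a nowhere dense, non-closed set in the operator norm topology. We give a short proof of their theorem, with no separability assumption, using only the spectral theorem and the comparison of projections. A $2\times2$ matrix argument shows that the failure of property $\Gamma$ is detected by four elements. A maximality argument and one explicit perturbation then show that the operators with spectral gap are norm dense.
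\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a factor. An operator $x\in\M$ is \emph{reducible} if it commutes with a projection of $\M$ other than $0$ and $I$, and \emph{irreducible} otherwise. We write $\Red(\M)$ for the set of reducible operators.

For a separable Hilbert space $\mathcal H$, Halmos \cite{Hal1} proved that the irreducible operators are norm dense in $\mathcal B(\mathcal H)$. Fang, Shi and Wen \cite{FSW} extended this to all factors with separable predual. The eighth problem of \cite{Hal2} asks whether the reducible operators are norm dense as well. Voiculescu \cite{Voi} proved that they are when $\mathcal H$ is infinite-dimensional, and Hadwin, Ma and Shen \cite{HMS} proved the same for separable properly infinite factors.

Now let $\M$ be of type ${\rm II}_1$ with trace $\tau$, and put $\|x\|_2=\tau(x^*x)^{1/2}$ and $[x,y]=xy-yx$. Following Murray and von Neumann \cite{MvN}, $\M$ has \emph{property $\Gamma$} if, given a finite set $F\subseteq\M$ and $\varepsilon>0$, some unitary $u\in\M$ of trace zero satisfies $\|[x,u]\|_2\le\varepsilon$ for all $x\in F$. Otherwise $\M$ is \emph{non-$\Gamma$}. Our purpose is to give a short proof of the following theorem of Shen and Shi \cite[Theorem 6.6]{SS}, in which the predual need not be separable.

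\medskip
\noindent\textsc{Theorem} \ref{main}. \emph{If $\M$ is a non-$\Gamma$ type ${\rm II}_1$ factor, then $\Red(\M)$ is nowhere dense and not closed in the operator norm topology.}
\medskip

The proof has four steps.

\medskip
\noindent\textbf{Step One.} Say that a finite set \emph{splits} if it commutes, up to an arbitrarily small error in $\|\cdot\|_2$, with a projection of trace $1/2$. Two block diagonal $2\times2$ matrices fit into one full matrix. This gives an induction on the number of elements.

\medskip
\noindent\textsc{Proposition} \ref{four}. \emph{If every set of at most four elements of a type ${\rm II}_1$ factor splits, then every finite subset splits.}
\medskip

\noindent\textbf{Step Two.} A set that does not split acquires spectral gap (Definition \ref{def-gap}) after compression to a suitable corner. Hence we obtain the following.

\medskip
\noindent\textsc{Proposition} \ref{corner}. \emph{A non-$\Gamma$ type ${\rm II}_1$ factor has corners of arbitrarily small trace in which eight self-adjoint elements have spectral gap.}
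\medskip

\noindent\textbf{Step Three.} The number eight does not depend on the corner. So, once the corner is small enough, all eight elements fit into a small perturbation of a given operator.

\medskip
\noindent\textsc{Theorem} \ref{dense}. \emph{In a non-$\Gamma$ type ${\rm II}_1$ factor, the operators with spectral gap are norm dense.}
\medskip

\noindent\textbf{Step Four.} An operator with spectral gap lies at positive distance from $\Red(\M)$, which gives nowhere density. A weighting of an irreducible operator shows that $\Red(\M)$ is not closed.

\medskip
The proof in \cite{SS} first characterizes property $\Gamma$ by single operators, then builds a single operator with spectral gap, and then places such operators in all the diagonal blocks of a perturbation. The saving here comes from passing to a single operator only once, at the end. Before that point any fixed bound on the number of elements suffices, and such a bound is easy to prove. We therefore need no ultrapowers, no diffuseness of relative commutants, no cut-and-paste theorem and no reduction to separable subfactors. We also use neither Connes' spectral gap theorem \cite{Con} nor the recently announced solution of the generator problem \cite{OAI}.

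Several ideas are taken from earlier work. The use of approximate block diagonality to save generators comes from \cite[Lemmas 3.4 and 3.8]{SS}, which build on \cite{Shen}. What is new in Proposition \ref{four} is the proof. Indeed, Ando and Goldbring \cite{AG} obtained a stronger statement, with three contractions and a universal tolerance, from Connes' theorem, quantum expanders and a probabilistic packing. Step Two is a version, with two projections, of the maximality argument of Connes \cite{Con}; see also Marrakchi \cite[Theorem B]{Mar} and \cite[Proposition 3.10]{SS}. The perturbation in Step Three belongs to the line of \cite{Hal1}, \cite{FSW} and \cite[Proposition 6.5]{SS}, and its estimates follow \cite[Lemmas 4.2--4.5]{SS}. Lemma \ref{notclosed} is a variant of \cite[Proposition 5.4]{SS}. None of these results is assumed in the proof of Theorem \ref{main}.

Section 2 fixes notation, and Sections 3--6 carry out the four steps in order.

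\section{Preliminaries and Notation}

Throughout, $\M$ and $\N$ are type ${\rm II}_1$ factors. We write $C^*(F)$ for the unital $C^*$-algebra generated by $F$. We use the following textbook facts \cite{KR}. Projections in $\M$ are compared by their traces, and a projection $p$ has subprojections of every trace in $[0,\tau(p)]$. If $\tau(p)=1/m$, then $\M\cong M_m(p\M p)$. A maximal abelian self-adjoint subalgebra of $\M$ has no minimal projections.

For a projection $q$ we have $[x,q]=(I-q)xq-qx(I-q)$. Blocks in different positions are orthogonal in $L^2(\M,\tau)$, so
\begin{equation}\label{basic}
\|[x,q]\|_2=\|x-qxq-(I-q)x(I-q)\|_2\le\min\{\|x\|_2,\ 2\|x\|\,\|q\|_2\}.
\end{equation}

Given a sequence $(q_k)$ of nonzero projections, write $a_k\approx b_k$ when
\[
\|a_k-b_k\|_2/\|q_k\|_2\longrightarrow0 .
\]
This equivalence relation is preserved by sums and by multiplication, on either side, by norm bounded sequences.

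\begin{lemma}\label{algebra}
If $[x,q_k]\approx0$ for all $x\in F$, then $[x,q_k]\approx0$ for all $x\in C^*(F)$.
\end{lemma}

\begin{proof}
The elements $x$ with $[x,q_k]\approx0$ form a unital $*$-algebra, because $[x^*,q_k]=-[x,q_k]^*$ and $[xy,q_k]=x[y,q_k]+[x,q_k]y$. It is norm closed by \eqref{basic}.
\end{proof}

\begin{definition}
A finite set $F\subseteq\N$ \emph{splits} in $\N$ if for every $\varepsilon>0$ there is a projection $e\in\N$ of trace $1/2$ with $\|[x,e]\|_2\le\varepsilon$ for all $x\in F$.
\end{definition}

By Lemma \ref{algebra}, if $F$ splits, then so does every finite subset of $C^*(F)$.

\begin{definition}\label{def-gap}
Let $p\in\M$ be a nonzero projection. A finite set $F\subseteq p\M p$ has \emph{spectral gap} in $p\M p$ if there is $c>0$ such that
\[
\max_{x\in F}\|[x,q]\|_2\ge c\min\{\|q\|_2,\|p-q\|_2\}\quad\text{for every projection }q\le p.
\]
An operator $y\in\M$ has spectral gap if $\{y\}$ has spectral gap in $\M$.
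\end{definition}

This condition is unaffected by rescaling the trace. It is symmetric in $q$ and $p-q$, so it suffices to test it when $0<\tau(q)\le\tau(p)/2$.

\section{Splitting is decided by four elements}

\begin{proposition}\label{four}
If every set of at most four elements of $\N$ splits, then every finite subset of $\N$ splits.
\end{proposition}

\begin{proof}
Suppose that $k\ge4$ and that all sets of at most $k$ elements split. Let $x_1,\dots,x_{k+1}\in\N$ and $\varepsilon>0$. Choose a projection $e$ of trace $1/2$ with $\|[x_j,e]\|_2\le\varepsilon$ for $1\le j\le4$. By \eqref{basic}, the elements
\[
d_j=ex_je+(I-e)x_j(I-e),\qquad 1\le j\le4,
\]
satisfy $\|x_j-d_j\|_2\le\varepsilon$. Choose $v\in\N$ with $v^*v=e$ and $vv^*=I-e$. Then $s=v+v^*$ is a self-adjoint unitary exchanging $e$ and $I-e$. The set
\[
G=\{v,\ d_1+sd_2,\ d_3+sd_4,\ x_5,\dots,x_{k+1}\}
\]
has at most $k$ elements, so it splits.

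The algebra $C^*(G)$ contains $e$ and $s$. With respect to $e$ and $I-e$, the diagonal part of $d_1+sd_2$ is $d_1$ and the off-diagonal part is $sd_2$. Hence $d_1,d_2\in C^*(G)$, and likewise $d_3,d_4\in C^*(G)$. So there is a projection $f$ of trace $1/2$ whose commutators with $d_1,\dots,d_4,x_5,\dots,x_{k+1}$ have $2$-norm at most $\varepsilon$. By \eqref{basic}, $\|[x_j,f]\|_2\le2\varepsilon$ for all $j$. This completes the induction.
\end{proof}

\section{Spectral gap in small corners}

\begin{lemma}\label{maximal}
If a finite set $F\subseteq\N$ does not split, then $pFp$ has spectral gap in $p\N p$ for some nonzero projection $p\in\N$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ such that no projection $e$ of trace $1/2$ has $\|[x,e]\|_2\le\varepsilon$ for all $x\in F$. For orthogonal projections $e$ and $f$, put
\[
D_{e,f}(x)=x-exe-fxf-(I-e-f)x(I-e-f).
\]
Let $\mathcal S$ be the set of such pairs $(e,f)$ with
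\[
\tau(e),\tau(f)\le\tfrac12\quad\text{and}\quad\|D_{e,f}(x)\|_2^2\le\varepsilon^2\tau(e+f)\ \text{ for all }x\in F,
\]
ordered componentwise. It contains $(0,0)$. It contains the supremum of each of its chains, since increasing nets of projections converge in $\|\cdot\|_2$. By Zorn's lemma it has a maximal element $(e,f)$, and by symmetry we may assume $\tau(e)\le\tau(f)$.

Put $p=I-e-f$. If $p=0$, then $\tau(e)=1/2$ and $\|[x,e]\|_2=\|D_{e,f}(x)\|_2\le\varepsilon$ for all $x\in F$, contrary to the choice of $\varepsilon$. So $p\neq0$.

Suppose that $pFp$ does not have spectral gap in $p\N p$. Then there is a projection $q\le p$ with $0<\tau(q)\le\tau(p)/2$ and $\|[pxp,q]\|_2\le\varepsilon\|q\|_2$ for all $x\in F$. We have
\[
\tau(e+q)\le\tfrac12\big(\tau(e)+\tau(f)+\tau(p)\big)=\tfrac12 .
\]
One obtains $D_{e+q,f}(x)$ from $D_{e,f}(x)$ by deleting the blocks $exq$, $qxe$ and adding the blocks $qx(p-q)$, $(p-q)xq$. By orthogonality of blocks,
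\[
\|D_{e+q,f}(x)\|_2^2\le\|D_{e,f}(x)\|_2^2+\|[pxp,q]\|_2^2\le\varepsilon^2\tau(e+q+f)
\]
for all $x\in F$. Thus $(e+q,f)\in\mathcal S$, contradicting maximality.
\end{proof}

\begin{proposition}\label{corner}
Let $\M$ be non-$\Gamma$ and let $t>0$. There are a projection $p\in\M$ with $0<\tau(p)\le t$ and self-adjoint elements $z_1,\dots,z_8\in p\M p$ such that $\{z_1,\dots,z_8\}$ has spectral gap in $p\M p$.
\end{proposition}

\begin{proof}
Take an integer $m\ge1/t$ and a projection $e$ of trace $1/m$. Put $\N=e\M e$ and identify $\M$ with $M_m(\N)$. For a projection $f\in\N$ of normalized trace $1/2$, the matrix $u=\operatorname{diag}(2f-e,\dots,2f-e)$ is a unitary of trace zero, and
\[
[(x_{ij}),u]=(2[x_{ij},f]).
\]
So if every finite subset of $\N$ split, $\M$ would have property $\Gamma$. By Proposition \ref{four}, there are therefore $x_1,\dots,x_4\in\N$ forming a set that does not split in $\N$. Lemma \ref{maximal} gives a nonzero projection $p\le e$ such that $\{px_1p,\dots,px_4p\}$ has spectral gap in $p\N p=p\M p$. Let $z_1,\dots,z_8$ be the real and imaginary parts of these four elements.
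\end{proof}

\section{Density of operators with spectral gap}

\begin{theorem}\label{dense}
If $\M$ is non-$\Gamma$, then the operators with spectral gap are norm dense in $\M$.
\end{theorem}

\begin{proof}
By the spectral theorem, it suffices to approximate $a+ib$, where $a$ and $b$ are self-adjoint and $a$ has finite spectrum.

\smallskip
\emph{The perturbation.} Let $r$ be the spectral projection of $a$ for one of its eigenvalues. Take $p,z_1,\dots,z_8$ from Proposition \ref{corner} with $8\tau(p)\le\tau(r)$. After conjugating them by a unitary and rescaling the $z_j$, we may assume that $p\le r$ and $\|z_j\|\le1/3$. Subdividing the spectral projections of $a$, write
\[
I=\sum_{j=1}^np_j,\qquad a=\sum_{j=1}^n\alpha_jp_j,
\]
where $n\ge8$ and the $p_j$ are nonzero orthogonal projections with $p_1=p$, with $\tau(p_j)=\tau(p)$ for $j\le8$, and with $\tau(p_j)\le\tau(p)$ for $j>8$. Set $z_j=0$ for $j>8$.

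Put $v_1=p$. For $j\ge2$, we can write
\[
p_jbp=h_jv_j,\qquad 0\le h_j\in p_j\M p_j,\quad v_j\in p_j\M p,\quad v_jv_j^*=p_j .
\]
Indeed, let $p_jbp=h_jw$ be the left polar decomposition. Since $\tau(p_j-ww^*)\le\tau(p-w^*w)$, we can add to $w$ a partial isometry from a subprojection of $p-w^*w$ onto $p_j-ww^*$. For $j\le8$, equality of traces gives $v_j^*v_j=p$.

For $\delta>0$, define self-adjoint operators
\[
a_\delta=a+\delta\sum_{j=1}^n(jp_j+v_jz_jv_j^*),\qquad
b_\delta=b+\delta\sum_{j=2}^n(v_j+v_j^*).
\]
We show that $y=a_\delta+ib_\delta$ has spectral gap for all sufficiently small $\delta$, which proves the theorem.

The operator $a_\delta$ is block diagonal, and the spectrum of its $j$th block lies within $\delta/3$ of $\alpha_j+j\delta$. For small $\delta$ these spectra are pairwise disjoint, so each $p_j$ belongs to $C^*(y)$. For $j\ge2$, it follows that $C^*(y)$ contains $c_j=p_jb_\delta p=(h_j+\delta p_j)v_j$, and hence also
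\[
v_j=(c_jc_j^*+I-p_j)^{-1/2}c_j .
\]
Finally, $v_j^*a_\delta v_j=(\alpha_j+j\delta)p+\delta z_j$ for $j\le8$. Thus
\begin{equation}\label{contains}
p,\ v_1,\dots,v_n,\ z_1,\dots,z_8\in C^*(y).
\end{equation}

\smallskip
\emph{The spectral gap.} Suppose that $y$ does not have spectral gap. Then there are projections $q_k$ with $0<\tau(q_k)\le1/2$ and $[y,q_k]\approx0$. By Lemma \ref{algebra}, $[x,q_k]\approx0$ for each $x$ listed in \eqref{contains}. In particular, the positive contractions $g_k=pq_kp$ satisfy
\[
g_k\approx q_kp,\qquad g_k-g_k^2=pq_k(I-p)[q_k,p]\approx0 .
\]
Let $r_k=\chi_{[1/2,1]}(g_k)$, a subprojection of $p$. Since $|t-\chi_{[1/2,1]}(t)|\le2(t-t^2)$ on $[0,1]$, we have $r_k\approx g_k$. Therefore
\[
[z_j,r_k]\approx[z_j,g_k]=p[z_j,q_k]p\approx0,\qquad1\le j\le8 .
\]
The spectral gap of $\{z_1,\dots,z_8\}$ now gives $\lambda_k\in\{0,1\}$ with $r_k\approx\lambda_kp$, and so $q_kp\approx\lambda_kp$. Using $\sum_jv_jpv_j^*=I$, we obtain
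\[
q_k=\sum_{j=1}^nq_kv_jpv_j^*\approx\sum_{j=1}^nv_jq_kpv_j^*\approx\lambda_kI .
\]
But $\|q_k-\lambda_kI\|_2\ge\|q_k\|_2$, because $\tau(q_k)\le1/2$. This is a contradiction.
\end{proof}

\section{Nowhere density of reducible operators}

\begin{lemma}\label{notclosed}
If $\M$ contains an irreducible operator, then $\Red(\M)$ is not norm closed.
\end{lemma}

\begin{proof}
Let $a+ib$ be irreducible, with $a$ and $b$ self-adjoint. Rescaling and translating $a$, we may assume $2I\le a\le3I$. In a maximal abelian self-adjoint subalgebra containing $a$, choose nonzero orthogonal projections $e_1,e_2,\dots$ with sum $I$. Put
\[
d=\sum_{k=1}^\infty2^{-k}ae_k,\qquad y=d+i\,dbd .
\]
The operator $d$ is positive and injective. Its $k$th block has spectrum in $[2\cdot2^{-k},3\cdot2^{-k}]$, and these intervals are disjoint. So each $e_k$ is a spectral projection of $d$.

A projection $q\in\M$ that commutes with $y$ commutes with $d$ and $dbd$. It then commutes with every $e_k$ and every $ae_k=2^kde_k$, hence with $a$. Moreover $d[b,q]d=0$, which gives $[b,q]=0$ since $d$ is injective with dense range. Thus $q\in\{0,I\}$, and $y$ is irreducible.

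On the other hand, $\|de_k\|\to0$, so $\|ye_k\|+\|e_ky\|\to0$. Hence $y$ is the norm limit of the reducible operators $(I-e_k)y(I-e_k)$.
\end{proof}

\begin{theorem}\label{main}
If $\M$ is a non-$\Gamma$ type ${\rm II}_1$ factor, then $\Red(\M)$ is nowhere dense and not closed in the operator norm topology.
\end{theorem}

\begin{proof}
Let $y$ have spectral gap with constant $c$, and let $x\in\Red(\M)$. Then $x$ commutes with a projection $q$ such that $0<\tau(q)\le1/2$. By \eqref{basic},
\[
c\|q\|_2\le\|[y,q]\|_2=\|[y-x,q]\|_2\le2\|y-x\|\,\|q\|_2 .
\]
So $y$ has distance at least $c/2$ from $\Red(\M)$. By Theorem \ref{dense}, the complement of the norm closure of $\Red(\M)$ is therefore dense, that is, $\Red(\M)$ is nowhere dense. In particular $\M$ contains an irreducible operator, and Lemma \ref{notclosed} shows that $\Red(\M)$ is not closed.
\end{proof}

\begin{remark}
By \eqref{basic}, the operators with spectral gap form a norm open set. Theorem \ref{dense} thus shows that the inequality of \cite[Theorem 4.9]{SS}, obtained there for one pair of self-adjoint elements, holds for an open dense set of pairs, with a constant depending on the pair.
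\end{remark}

\end{document}
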